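# Finite, tame and wild: free extreme points of real free spectrahedra and free polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bounded real free spectrahedron is either a free simplex or has a continuum of inequivalent free extreme points. In particular, free simplices are the only ones whose polar duals are again free spectrahedra. We then determine all polytopes $P$ for which the free extreme points of $\mathcal W^{\max}(P)$ have bounded size: they are the joins of points and quadrilaterals. These are also exactly the polytopes whose operator system of affine functions has the lifting property. For every other polytope, the maximal operator system is not exact and detects the weak expectation property.

## 1. Introduction

Let $A$ be a $g$-tuple of self-adjoint matrices over $\mathbb F=\mathbb R$ or $\mathbb C$. The *free spectrahedron* $K=\mathcal D_A$ consists of all tuples $X$ of self-adjoint matrices over $\mathbb F$ with $I-\sum A_i\otimes X_i\succeq0$. Its $n$th level $K(n)$ consists of the $n\times n$ tuples.

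A point $X\in K$ is an *Arveson point* if $\left(\begin{smallmatrix}X&\beta\\ \beta^*&\gamma\end{smallmatrix}\right)\in K$ forces $\beta=0$. The *free extreme points* are the irreducible Arveson points [EHKM, EH]. We count them up to unitary equivalence. Evert and Helton [EH] proved that every bounded real free spectrahedron is the matrix convex hull of its free extreme points. We study how many such points there are and how large they must be.

### The number of free extreme points

If $K(1)$ is a simplex, then $K$ is called a *free simplex*, and its free extreme points are the vertices [FNT, PSS]. Whether any other bounded real free spectrahedron has finitely many free extreme points has been open for about ten years; see [EHKM, EG].

It was known that $K(1)$ would have to be a polytope [EHKM]. Over a polytope $P$, the known results concern the smallest and largest matrix convex sets, $\mathcal W^{\min}(P)$ and $\mathcal W^{\max}(P)$. Fritz, Netzer and Thom [FNT] showed that the former is a free spectrahedron only for simplices. Evert and Graham [EG] showed that the latter has infinitely many free extreme points when $P$ has a nontriangular 2-face. We settle the problem.

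**Theorem A.** *Let $K$ be a bounded real free spectrahedron in $g$ variables that is not a free simplex. Then, for some $n\le\lfloor g/2\rfloor+1$, the level $K(n)$ contains a continuum of pairwise inequivalent free extreme points. Moreover, the free polar dual of $K$ is not a free spectrahedron.*

*The last assertion also holds over $\mathbb C$ whenever $K(1)$ is a polytope other than a simplex.*

Some hypothesis is needed over $\mathbb C$, as the matrix state space of $M_2$ shows.

### The size of free extreme points

Now work over $\mathbb C$. The *free polytope* $\mathcal W^{\max}(P)$ is obtained by imposing the facet inequalities of $P$ on matrices. Two operator systems are attached to $P$:

- $A(P)\subset C(P)$ is the system of affine functions.
- $T_P$ is the same ordered space with its maximal operator system structure [PTT]. Its matrix state space is $\mathcal W^{\max}(P)$. In [FNT, DN, N] it is called the *minimal* system over the cone $A(P)^+$.

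Dannemüller and Netzer [DN] asked when $T_P$ is *subhomogeneous*, that is, embeds in $M_k(C(\Omega))$ for some $k$ and some compact $\Omega$. They treated cubes. Netzer [N] answered the question for polygons, for products of two simplices, and for polytopes in which every vertex misses at most two facets. He also proved that subhomogeneity passes to faces and face quotients. We answer the question for all polytopes.

Call $P$ **tame** if it is a join of points and quadrilaterals. Equivalently, the cone over $P$ is a direct sum of rays and three-dimensional cones with four extreme rays.

**Theorem B.** *For a polytope $P$ the following are equivalent.*

1. *$P$ is tame.*
2. *Every free extreme point of $\mathcal W^{\max}(P)$ has size at most $2$.*
3. *The free extreme points of $\mathcal W^{\max}(P)$ have bounded size.*
4. *$T_P$ is subhomogeneous.*
5. *$T_P\otimes_{\min}D=T_P\otimes_{\max}D$ for every unital $C^*$-algebra $D$.*
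6. *$T_P$ is exact.*
7. *$A(P)$ has the lifting property.*

*If $P$ is not tame, then the following hold.*

- *(i) There is $N\le3$ such that each finite-dimensional irreducible unitary representation $\pi$ of $\mathrm{PSL}_2(\mathbb Z)$ yields a free extreme point of size $N\dim\pi$. Inequivalent representations yield inequivalent points.*
- *(ii) A unital $C^*$-algebra $D$ has the weak expectation property (WEP) if and only if $T_P\otimes_{\min}D=T_P\otimes_{\max}D$.*

The implications from (1) are essentially known [N, FKPT1]. What is new is that each of (2)–(7) implies (1), together with (i) and (ii). Statement (ii) was known for particular polytopes, such as the triangular prism [K2] and cubes of dimension at least three [FKPT2]. For a different family, the graph operator systems, property (5) was recently classified in [DR].

Scherer [S] recently solved the Smith–Ward problem by finding a three-dimensional operator system without the lifting property inside $M_4(C_r^*(F_2))$. Harris [H] then gave many more examples. By Theorem B, a $5\times5$ diagonal matrix suffices.

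**Corollary C.**

- *(a) For a normal matrix $Z$, the system $\operatorname{span}\{I,Z,Z^*\}$ has the lifting property if and only if the numerical range of $Z$ has at most four vertices.*
- *(b) For $g\ge2$, the convex bodies $\Omega\subset\mathbb R^g$ for which $A(\Omega)$ fails the lifting property form an open dense set in the Hausdorff metric.*

Theorem A is proved in Section 3, which needs only Section 2. Theorem B rests on an excluded-minor theorem for polytopes (Section 4) and a deformation argument (Section 5). Reduction to faces and vertex figures is used in [FNT, N, EG], and we borrow that idea throughout.

## 2. Homogeneous notation

Let $V$ be a finite-dimensional real vector space. Let $C\subset V$ be a *proper* cone: closed, convex, pointed and with nonempty interior. Fix $\tau$ in the interior of the dual cone $C^*$, and put $P=C\cap\{\tau=1\}$.

Suppose $P$ is a polytope. Each facet is cut out by a *facet functional* $\ell\in C^*$. For a vertex $v$, let $C/v$ be the image of $C$ in $V/\mathbb Rv$. This is a proper cone whose base is the vertex figure $P/v$. Its faces correspond to the faces of $P$ containing $v$, and its facet functionals are those of $C$ that vanish at $v$. A **minor** of $P$ is obtained by passing to facets and vertex figures zero or more times.

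Let $H_n$ denote the self-adjoint $n\times n$ matrices over $\mathbb F$. We regard $X\in V\otimes H_n$ as a matrix with entries in $V\otimes\mathbb F$, and apply linear maps on $V$ entrywise. For a linear map $L:V\to H_d$ and for $Y\in V\otimes H_m$, put
$$\mathcal S_L(n)=\{X\in V\otimes H_n: L(X)\succeq0\},\qquad 
\mathcal G_Y(n)=\Big\{\sum_kW_k^*YW_k: W_k\in\mathbb F^{m\times n}\Big\}.$$

**Lemma 2.1.** *Suppose $f(Y)\succeq0$ for all $f\in C^*$. Then $\ker\tau(Y)\subset\ker f(Y)$ for all $f\in V^*$, and $\mathcal G_Y(n)$ is closed.*

*Proof.* For $f\in V^*$ and large $c$ we have $c\tau\pm f\in C^*$. This gives the first claim, so we may assume $\tau(Y)\succ0$. Then $\mathcal G_Y(n)$ is the convex cone generated by the compact set $\{W^*YW:\|W\|=1\}$, on which $\operatorname{tr}\tau(\cdot)$ is strictly positive. Such a cone is closed. ∎

**Lemma 2.2.** *Let $u$ be an interior point of $\mathcal S_L(1)$, and let $X_0\in\mathcal S_L(n)$. Suppose the compression of $L(X)$ to $\ker L(X_0)$ is positive semidefinite. Then for each $\varepsilon>0$ we have $X+\varepsilon u\otimes I+sX_0\in\mathcal S_L(n)$ for all large $s$.*

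*Proof.* Every $L(x)$ vanishes on $\ker L(u)$, so we may assume $L(u)\succ0$. The compression of $L(X+\varepsilon u\otimes I)$ to $\ker L(X_0)$ is then positive definite. The claim follows by taking a Schur complement. ∎

## 3. Proof of Theorem A

The obstruction already appears at the second level, over either field.

**Theorem 3.1.** *Suppose that $\mathcal S_L(2)=\mathcal G_Y(2)$ and that $C=\mathcal S_L(1)$ is a proper polyhedral cone. Then its base $P$ is a simplex.*

*Proof.* Every scalar compression of $Y$, or of an element $X\in\mathcal S_L(2)$, lies in $C$. Hence $f(Y)\succeq0$ and $f(X)\succeq0$ for all $f\in C^*$.

**Step 1: reduction to polygons.** The hypothesis passes to a facet $C\cap\ker\ell$. Indeed, $\ell(\sum W_k^*YW_k)=0$ exactly when every $W_k$ has range in $\ker\ell(Y)$. So we may restrict $L$ to $\ker\ell$ and compress $Y$ to $\ker\ell(Y)$.

The hypothesis also passes to $C/v$. Let $r:V\to V/\mathbb Rv$ be the quotient map, and let $L_v(rx)$ be the compression of $L(x)$ to $\ker L(v)$. By Lemma 2.2 with $X_0=v\otimes I_2$, the set $r(\mathcal S_L(2))$ is a dense subset of $\mathcal S_{L_v}(2)$. It equals $\mathcal G_{rY}(2)$, which is closed by Lemma 2.1. Thus $\mathcal S_{L_v}(2)=\mathcal G_{rY}(2)$. Taking $(1,1)$ entries gives $\mathcal S_{L_v}(1)=C/v$.

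A polytope of dimension at least three whose facets and vertex figures are all simplices is itself a simplex. By induction, it remains to exclude polygons with at least four vertices.

**Step 2: coordinates.** Let $v,w$ be nonadjacent vertices of such a polygon, and let $0\ne\delta\in V^*$ vanish at both. Each of $v,w$ has a neighbor strictly on each side of the diagonal. Choose a positive multiple $a$ of a neighbor of $v$, and a positive multiple $b$ of a neighbor of $w$, with
$$\delta(a)=1,\qquad\delta(b)=-1.$$
Let $\ell$ and $\ell'$ be the facet functionals with kernels $\operatorname{span}(v,a)$ and $\operatorname{span}(w,b)$. Let $p$ span $\ker\ell\cap\ker\ell'$. If $\delta(p)=0$, then $p$ would be proportional to both $v$ and $w$. So we can normalize $\delta(p)=1$, and then
$$p-a\in\mathbb Rv,\qquad p+b\in\mathbb Rw.\tag{3.1}$$

**Step 3: a closed cone.** Define
$$q(X)=\big(X_{11}\bmod v,\ \ X_{22}\bmod w,\ \ \delta(X_{12})\big),\qquad\Gamma=q(\mathcal S_L(2))=q(\mathcal G_Y(2)).$$
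Choose $\sigma$ in the interior of $(C/v)^*$ and $\sigma'$ in the interior of $(C/w)^*$. Put $\nu(x,x',z)=\sigma(x)+\sigma'(x')$.

Apply Lemma 2.1 to $C/v$. It shows that $f(Y)$ vanishes on $\ker\sigma(Y)$ whenever $f(v)=0$, and in particular for $f=\delta$. The same holds for $w$ and $\sigma'$. So if $W$ has columns $y,y'$, then $q(W^*YW)$ depends only on $y$ modulo $\ker\sigma(Y)$ and on $y'$ modulo $\ker\sigma'(Y)$.

Therefore $\Gamma$ is the convex cone generated by the points $q(W^*YW)$ with
$$y\perp\ker\sigma(Y),\qquad y'\perp\ker\sigma'(Y),\qquad\|y\|^2+\|y'\|^2=1.$$
These points form a compact set on which $\nu>0$. Hence $\Gamma$ is closed, and $|z|\le c\,\nu(x,x',z)$ on $\Gamma$ for some constant $c$.

**Step 4: the contradiction.** For real $t$ put
$$X_t=\begin{pmatrix}a&tp\\tp&b\end{pmatrix}.$$
Let $M_t=M_0+tM'$ be the compression of $L(X_t)$ to $\mathcal K=\ker L(v)\oplus\ker L(w)$. Clearly $M_0\succeq0$.

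If $M_t\succeq0$, then $q(X_t)\in\Gamma$. This follows from Lemma 2.2 applied at $\operatorname{diag}(v,w)\in\ker q$, because $\Gamma$ is closed. By Step 3 such $t$ are bounded. Fix the largest $t$ with $M_t\succeq0$.

Choose $X\in\mathcal S_L(2)$ with $q(X)=q(X_t)$. The positive semidefinite matrix $\ell(X)$ has $(1,1)$ entry zero, so $\ell(X_{12})=0$. Likewise $\ell'(X_{12})=0$. Hence $X_{12}=tp$, and $L(X)$ agrees with $L(X_t)$ on $\mathcal K$.

Let $(\xi,\eta)\in\ker M_t$. Since $L(X)\succeq0$, this vector lies in the kernel of $L(X)$ itself:
$$L(a)\xi+tL(p)\eta=0,\qquad tL(p)\xi+L(b)\eta=0.$$
Put $\alpha=L(p)\xi$ and $\gamma=L(p)\eta$. By (3.1), these equations read
$$\alpha+t\gamma=0,\qquad t\alpha-\gamma=0.$$
Thus $(1+t^2)\alpha=0$, so $\alpha=\gamma=0$ and $M'(\xi,\eta)=0$.

We have shown that $\ker M_t\subset\ker M'$. Hence $M_t+\varepsilon M'\succeq0$ for small $\varepsilon>0$, contradicting the choice of $t$. ∎

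*Proof of Theorem A.* Write $K=\mathcal D_A$ and $V=\mathbb R\times\mathbb R^g$. Put $\tau(x_0,x)=x_0$ and $L(x_0,x)=x_0I-\sum x_iA_i$. Since $K$ is bounded, $\mathcal S_L(1)$ is the cone over $K(1)$, and each $\mathcal S_L(n)$ is a proper cone. We identify $K(n)$ with $\{X\in\mathcal S_L(n):\tau(X)=I\}$. By Lemma 2.1, every element of $\mathcal S_L(n)$ has the form $W^*XW$ with $X\in K$.

Take $\mathbb F=\mathbb R$. For $X\in K(n)$, let $\mathcal R$ be the space of rows $\beta\in V^{1\times n}$ such that $L(\beta)$ vanishes on $\ker L(X)$. Put
$$\mu=\dim\{\beta\in\mathcal R:\tau(\beta)=0\}.$$
By [EH, Theorem 1.3(2)], $X$ is a compression of a real Arveson point of size at most $n+\mu$.

The rows of $X$ lie in $\mathcal R$, so $\dim\mathcal R=n+\mu$. The $n\times n$ matrices $Z$ with rows in $\mathcal R$ therefore form a space of dimension $n(n+\mu)$. If such a $Z$ is symmetric, then $X\pm\varepsilon Z\in\mathcal S_L(n)$ for small $\varepsilon$. So if $X$ spans an extreme ray of $\mathcal S_L(n)$, then
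$$n(n+\mu)-(g+1)\binom n2\le1.$$
For $n=1$ this gives $\mu=0$. For $n=2$ it gives $2+\mu\le n_0:=\lfloor g/2\rfloor+1$.

The free extreme points in $K(n)$ form a semialgebraic set. Orbits of the compact group $O(n)$ are separated by finitely many polynomial invariants. So the equivalence classes are parametrized by a semialgebraic set, which is finite or has the cardinality of the continuum.

Suppose there are finitely many classes for each $n\le n_0$, and let $Y$ be the direct sum of representatives. By the case $n=1$, the set $K(1)$ is a polytope whose vertices are summands of $Y$. An extreme ray of $\mathcal S_L(2)$ on which $\tau$ has rank one comes from level one, so it lies in $\mathcal G_Y(2)$. Any other extreme ray is congruent to one spanned by a point of $K(2)$, and lies in $\mathcal G_Y(2)$ by the case $n=2$. Thus $\mathcal S_L(2)=\mathcal G_Y(2)$, and $K(1)$ is a simplex by Theorem 3.1. This proves the first assertion.

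Finally, over either field, suppose that the polar dual of $K$ is $\mathcal D_B$. By the bipolar theorem, $K$ is the matrix convex hull of $B\oplus0$ [HKM, EHKM]. Over $\mathbb R$, every free extreme point is then a summand of $B\oplus0$, contradicting the first assertion. Over $\mathbb C$, if $K(1)$ is a polytope, apply Theorem 3.1 with $Y=(I,B\oplus0)$. ∎

## 4. The excluded minors

**Theorem 4.1.** *A polytope that is not tame has a minor of one of the following types.*

- **(W1)** *A polygon with at least five vertices.*
- **(W2)** *A 3-polytope with two vertices that lie on no common facet.*
- **(W3)** *The triangular prism: a 3-polytope with five facet functionals satisfying $\ell_1+\ell_2=\ell_3+\ell_4+\ell_5$.*

*Proof.* Tameness is preserved by duality of cones. The faces of a direct sum of cones are the sums of faces. Hence, in a tame polytope:

- nonadjacent vertices are opposite vertices of a quadrilateral factor;
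- three pairwise adjacent vertices span a triangular face;
- the linear relations among the vertices are spanned by those of the quadrilateral factors.

The tame 3-polytopes are the tetrahedron and the pyramid over a quadrilateral.

Suppose $P$ has none of the listed minors. We prove that $P$ is tame by induction on its dimension. Dimensions at most two are clear.

*Dimension three.* All facets are triangles or quadrilaterals. If there are $n$ vertices and $k$ quadrilaterals, then there are $3n-6-k$ edges. Each nonadjacent pair is a diagonal of exactly one quadrilateral. Hence $\binom n2=3n-6+k$, that is, $2k=(n-3)(n-4)$. Every vertex has degree at least three, so $2k\le3(n-4)$. Thus $n\le6$.

The cases $n=4,5$ give the tetrahedron and the pyramid. If $n=6$, there are nine edges and five facets. The five facet functionals satisfy one linear relation, with at least two coefficients of each sign. Since (W3) is excluded, one coefficient is zero. This makes $C^*$, and hence $C$, tame.

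*Dimension at least four.* By induction, all proper faces and all vertex figures are tame. Identify the vertices of $P/y$ with the neighbors of $y$.

**(a)** *The vertices of a quadrilateral factor of $P/y$ form a quadrilateral face of $P$, in the same cyclic order.*

The factor corresponds to a 3-face in which $y$ has degree four. That face is a pyramid with apex $y$, and we take its base.

**(b)** *If distinct nonadjacent vertices $x,z$ have a common neighbor $y$, then they are opposite in a quadrilateral face $Q$. Moreover, either $y\in Q$, or $y$ is adjacent to every vertex of $Q$.*

If $x,z$ are adjacent in $P/y$, then $x,y,z$ lie in a 2-face, which must be a quadrilateral. Otherwise apply (a). Note that $Q$ is the smallest face containing $x$ and $z$, so it does not depend on $y$.

**(c)** *If $Q=(v,a,w,b)$ is a quadrilateral face, listed cyclically, then $v$ and $w$ have the same neighbors.*

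Let $x\ne a,b$ be a neighbor of $v$. The vertices $a,b$ are adjacent in $P/v$. Suppose first that $x$ is adjacent to both of them in $P/v$. Then $a,b,x$ span a triangle of $P/v$, so $Q$ and $x$ lie in a 3-face. This face is a pyramid with apex $x$, so $x$ is adjacent to $w$.

Otherwise we may assume that $a$ and $x$ are opposite in a factor $Q'=(a,s,x,t)$ of $P/v$. By (a), $Q'$ is a face of $P$. Since $b$ is not adjacent to $a$ in $P$, we have $b\notin Q'$. So $s$ and $t$ are adjacent to both $a$ and $b$ in $P/v$. By the first case, they are neighbors of $w$. Also $w\notin Q'$, because $w$ is not a neighbor of $v$. By (b), $w$ is adjacent to every vertex of $Q'$, including $x$. Symmetry in $v,w$ completes the proof of (c).

**(d)** *Each vertex $v$ is nonadjacent to at most one other vertex.*

The graph of $P$ is connected. By (b) and (c), a vertex at distance two from $v$ has the same neighbors as $v$. So no vertex is at distance three. Suppose $w,w'$ are both at distance two, and let $Q=(v,a,w,b)$ be given by (b). Then $w'$ is a common neighbor of $a,b$ and is not adjacent to $v$. By (b), $w'\in Q$, so $w'=w$.

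By (d), distinct quadrilateral faces are disjoint. Fix a vertex $v$, and consider any linear relation among the vertices of $P$ in $V$. If $v$ has a non-neighbor $w$, eliminate $w$ using the relation of the quadrilateral through $v$ and $w$. Modulo $v$, we now have a relation among the vertices of $P/v$. By (a), we can eliminate all of these using relations of quadrilateral faces of $P$. What remains involves only $v$, so it is trivial.

Thus all relations are spanned by those of pairwise disjoint quadrilaterals. This says that $P$ is tame. ∎

## 5. Rigid points

From now on $\mathbb F=\mathbb C$, the cone $C$ is polyhedral, and $V_0=\ker\tau$.

A *point over $C$* on a Hilbert space $H$ is an element $X\in V\otimes B(H)_{sa}$ such that $\ell(X)\succeq0$ for all facet functionals and $\tau(X)$ is invertible. It is *normalized* if $\tau(X)=I$. Normalized points are the same as unital completely positive (ucp) maps $T_P\to B(H)$, via $f\mapsto f(X)$.

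Call $\beta\in V\otimes H$ *admissible* if $\ell(\beta)\perp\ker\ell(X)$ for all facet functionals $\ell$. The elements $Xh$, for $h\in H$, are admissible. Call $X$ **rigid** if there are no others. Rigidity does not depend on $\tau$, and it is invariant under congruence $X\mapsto S^*XS$ with $S$ invertible.

A normalized point is rigid exactly when $0$ is the only admissible element of $V_0\otimes H$. The columns of the off-diagonal block of any dilation are such elements. So a normalized rigid point has only trivial dilations. In finite dimensions the converse also holds [EH, Lemma 2.1].

Two normalized points are congruent exactly when they are unitarily equivalent. A normalized point is reducible exactly when it is congruent to a direct sum.

### Lifting from minors

**Lemma 5.1.** *Let $C'\subset V'$ be a minor of $C$. There is a linear map $r:V\to V'$ such that every finite-dimensional rigid point $X'$ over $C'$ equals $r(X)$ for some rigid point $X$ over $C$.*

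*Proof.* It suffices to treat one step. For a facet $C'=C\cap\ker\ell$, take $X=X'$ and any projection $r$ onto $V'$. Since $\ell(X)=0$, every admissible $\beta$ lies in $V'\otimes H$, and it is admissible over $C'$. (This is the polyhedral case of the face lifting theorem of [EG].)

For $C'=C/v$, let $r$ be the quotient map, and let $X^0$ be a self-adjoint lift of $X'$. Consider the self-adjoint $R$ for which $X^0+v\otimes R$ satisfies all facet inequalities. They form a nonempty closed set that is bounded below. Choose such an $R$ of least trace, and put $X=X^0+v\otimes R$. By Lemma 2.1, $\tau(X)$ is invertible.

Let $\beta$ be admissible for $X$. Then $r\beta=X'h$ for some $h$. So $\beta-Xh=v\otimes y$ for some $y$, and this element is admissible. Thus $y\in\operatorname{ran}\ell(X)$ whenever $\ell(v)>0$. It follows that $R-\varepsilon yy^*$ is feasible for small $\varepsilon>0$. Minimality gives $y=0$. ∎

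Lemma 5.1 holds over $\mathbb R$ as well. Every polytope other than a simplex has a nontriangular polygon as a minor. Combining the lemma with [EG, Theorem 3.3] therefore gives infinitely many free extreme points of $\mathcal W^{\max}(P)$ at level two, for every such $P$.

### Rigid points over the excluded minors

Let
$$\mathcal A=C^*(\mathrm{PSL}_2(\mathbb Z))=C^*(\mathbb Z_2*\mathbb Z_3).$$
This is the universal unital $C^*$-algebra generated by a projection $p$ and by projections $q_1,q_2,q_3$ with sum $1$. It is also generated by the positive invertible elements
$$z_1=1+p,\qquad z_2=q_1+2q_2+3q_3.$$

**Theorem 5.2.** *Let $P$ be of type (W1), (W2) or (W3), and let $N=3,2,1$ respectively. In case (W3) take $\tau=\ell_1+\ell_2$. Then there is $X\in V\otimes M_N(\mathcal A)_{sa}$ such that:*

- *the elements $f(X)$, for $f\in V^*$, generate $M_N(\mathcal A)$ as a $C^*$-algebra;*
- *under every unital representation of $\mathcal A$, the image of $X$ is a normalized rigid point over $C$.*

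In the first two cases we deform a direct sum of vertices, as Netzer [N] does for polygons. Storing generators in off-diagonal blocks is a standard device in $*$-representation theory.

*Proof.* **Case (W3).** Define $X$ by
$$(\ell_1(X),\dots,\ell_5(X))=(p,\,1-p,\,q_1,\,q_2,\,q_3).$$
If $\beta\in V_0\otimes H$ is admissible, then $\ell_1(\beta),\ell_2(\beta)$ are orthogonal vectors with sum zero. So are $\ell_3(\beta),\ell_4(\beta),\ell_5(\beta)$. Hence $\beta=0$.

**A criterion for the other cases.** Let $v_1,\dots,v_N$ be vertices, and consider
$$X=\operatorname{diag}(v_1,\dots,v_N)+E,\qquad E\in V_0\otimes M_N(\mathcal A)_{sa}\ \text{ small}.$$
For a facet functional $\ell$, put $I_\ell=\{i:\ell(v_i)=0\}$. With respect to $I_\ell$ and its complement, write
$$\ell(X)=\begin{pmatrix}A_\ell&B_\ell\\B_\ell^*&D_\ell\end{pmatrix},\qquad s_\ell=A_\ell-B_\ell D_\ell^{-1}B_\ell^*.$$
Here $D_\ell$ is positive and invertible, and $B_\ell D_\ell^{-1}=O(\|E\|)$. We have $\ell(X)\succeq0$ if and only if $s_\ell\succeq0$. This is automatic when $I_\ell$ is empty.

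Fix a set $\mathcal L$ of facet functionals such that, for each $i$, those vanishing at $v_i$ span $V_0^*$. We claim:

$(\ast)$ *If $E$ is small enough, all $s_\ell\succeq0$, and $s_\ell=0$ for $\ell\in\mathcal L$, then $X$ is rigid in every representation.*

Indeed, let $\beta=(\beta_i)\in V_0\otimes H^N$ be admissible, and let $\ell\in\mathcal L$. The kernel of $\ell(X)$ contains all vectors $(\xi,-D_\ell^{-1}B_\ell^*\xi)$. Hence
$$\ell(\beta)_{I_\ell}=B_\ell D_\ell^{-1}\,\ell(\beta)_{I_\ell^c}.$$
By the spanning assumption, $\|\beta\|\le c\|E\|\,\|\beta\|$, with $c$ independent of the representation. This proves $(\ast)$.

**Case (W1).** List the vertices cyclically as $u_0,u_1,\dots$, and take $(v_1,v_2,v_3)=(u_0,u_2,u_3)$. Exactly five edges meet these vertices. Let $\mathcal L=\{\ell_1,\dots,\ell_5\}$ be their functionals, ordered so that the sets $I_\ell$ are
$$\{1\},\quad\{1\},\quad\{2\},\quad\{3\},\quad\{2,3\}.$$
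Choose $f\in V^*$ with distinct values at $v_1,v_2,v_3$, and let $e$ span $V_0\cap\ker f$. Since $f(v_2)\ne f(v_3)$, we have $\ell_5(e)\ne0$. Put
$$X=\begin{pmatrix}v_1+Y_1&\varepsilon e\otimes z_1&\varepsilon e\otimes z_2\\ \varepsilon e\otimes z_1&v_2+Y_2&e\otimes y\\ \varepsilon e\otimes z_2&e\otimes y^*&v_3+Y_3\end{pmatrix},$$
with unknowns $Y_i\in V_0\otimes\mathcal A_{sa}$ and $y\in\mathcal A$.

At $\varepsilon=0$, the map $(Y_1,Y_2,Y_3,y)\mapsto(s_\ell)_{\ell\in\mathcal L}$ vanishes at the origin. Its derivative there is
$$\left(\ell_1(Y_1),\ \ell_2(Y_1),\ \ell_3(Y_2),\ \ell_4(Y_3),\ \begin{pmatrix}\ell_5(Y_2)&\ell_5(e)y\\ \ell_5(e)y^*&\ell_5(Y_3)\end{pmatrix}\right).$$
This is an isomorphism of real Banach spaces onto $\mathcal A_{sa}^4\oplus M_2(\mathcal A)_{sa}$. By the implicit function theorem, the five equations $s_\ell=0$ have a solution that tends to $0$ with $\varepsilon$. So $(\ast)$ applies for small $\varepsilon>0$.

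Let $e_{ij}$ denote the matrix units. The matrix $f(X)$ is diagonal, and its diagonal entries have disjoint spectra. So the generated $C^*$-algebra contains each $e_{ii}$. It then contains $z_1e_{12}$ and $z_2e_{13}$, and hence $z_j^2e_{11}$ and $z_j^{\pm1}e_{11}$ for $j=1,2$. Thus it contains $e_{12}$, $e_{13}$ and $\mathcal Ae_{11}$, and equals $M_3(\mathcal A)$.

**Case (W2).** Let $v_1,v_2$ lie on no common facet. Scale the facet functionals vanishing at one of these vertices to equal $1$ at the other. Choose $f\in V^*$ with $f(v_1)\ne f(v_2)$. The plane $U=V_0\cap\ker f$ is a complement of $\operatorname{span}(v_1,v_2)$.

The vertices need not be simple, so we must select three facets at each. For $b\in U$, consider the polyhedra
$$\Pi_i(b)=\{x\in V_0:\ \ell(x)\ge\ell(b)^2\text{ for all facet functionals with }\ell(v_i)=0\}.$$
Each is nonempty and contains no line, so it has a vertex $x_i$. We claim that for generic $b$, exactly three inequalities are tight at $x_i$.

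Any three facet functionals at $v_i$ are linearly independent, since $P/v_i$ is a polygon. So any four satisfy a relation $\sum c_j\ell_j=0$ with all $c_j\ne0$. If all four are tight, the quadratic form $\sum c_j\ell_j^2$ vanishes at $b$. This form is nonzero, because $\ell_4^2$ has mixed terms in the coordinates $\ell_1,\ell_2,\ell_3$. By our scaling, both $v_1$ and $v_2$ lie in its radical. So its restriction to $U$ is nonzero, which proves the claim.

Fix such a $b\ne0$, and complete it to a basis $b,b'$ of $U$. Let $\mathcal L$ consist of the six tight functionals. Put $z=z_1+iz_2$ and
$$X=\begin{pmatrix}v_1+Y_1&\varepsilon b\otimes1+\varepsilon^2b'\otimes z\\ \varepsilon b\otimes1+\varepsilon^2b'\otimes z^*&v_2+Y_2\end{pmatrix},\qquad Y_i\in V_0\otimes\mathcal A_{sa}.$$
At $\varepsilon=0$ and $Y_1=Y_2=0$, the derivative of $(s_\ell)_{\ell\in\mathcal L}$ in $(Y_1,Y_2)$ consists of the six coordinates $\ell(Y_i)$. It is therefore invertible. We obtain smooth solutions $Y_i(\varepsilon)$ of the six equations $s_\ell=0$, with $Y_i(0)=0$.

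For every facet functional vanishing at $v_i$,
$$s_\ell=\ell(Y_i)-\varepsilon^2\ell(b)^2+O(\varepsilon^3).$$
The three equations at $v_i$ therefore give $Y_i=\varepsilon^2x_i\otimes1+O(\varepsilon^3)$. For the remaining facets at $v_i$, we get
$$s_\ell=\varepsilon^2\big(\ell(x_i)-\ell(b)^2\big)+O(\varepsilon^3)\succ0.$$
So $(\ast)$ applies for small $\varepsilon>0$.

As before, $f(X)$ shows that the generated algebra contains $e_{11}$ and $e_{22}$. Since $b,b'$ are independent, it contains $e_{12}$ and $ze_{12}$. Hence it equals $M_2(\mathcal A)$. ∎

## 6. Proof of Theorem B

We use the following standard facts. Here $T$ is a finite-dimensional operator system, and $B,D$ are unital $C^*$-algebras.

**(F1)** Every positive map on $T_P$ is completely positive (cp). The dual of $A(P)$ is $T_{P^\circ}$, where $P^\circ$ is a base of $C^*$. Both statements hold for arbitrary convex bodies [PTT].

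**(F2)** $T$ is exact if and only if, for every $B$ and every closed ideal $J$, the image of $(T\otimes_{\min}B)^+$ is dense in $(T\otimes_{\min}B/J)^+$. This restates the definition in [KPTT2]. Subsystems of nuclear $C^*$-algebras are exact.

**(F3)** $T$ has the *lifting property*, meaning that every ucp map $T\to B/J$ has a ucp lift, if and only if its dual is exact [K1, Theorem 6.6]. In that case $T\otimes_{\min}D=T\otimes_{\max}D$ whenever $D$ has WEP [KPTT2].

**(F4)** Positivity in $T\otimes_{\max}D$ is tested by products of a ucp map of $T$ and a unital representation of $D$ with commuting ranges [KPTT1].

**(F5)** A ucp map $T\to B(H)$ with only trivial dilations has a unique ucp extension to any $C^*$-algebra generated by $T$. This extension is a representation [A].

**(F6)** The algebra $\mathcal A$ is not exact (Wassermann). It contains $C^*(F_\infty)$ as the range of a conditional expectation. The algebra $D$ has WEP if and only if $C^*(F_\infty)\otimes_{\min}D=C^*(F_\infty)\otimes_{\max}D$ (Kirchberg). See [BO].

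### Tame polytopes

Let $P$ be tame. Let $\mathcal N$ be the direct sum of one copy of $\mathbb C$ for each point factor and one copy of $C^*(\mathbb Z_2*\mathbb Z_2)$ for each quadrilateral factor. By the two projections theorem, the irreducible representations of $\mathcal N$ have dimension at most two. In particular, $\mathcal N$ is nuclear.

Scale the facet functionals of each quadrilateral factor so that $\ell_1+\ell_2=\ell_3+\ell_4$. Send them to $e,1-e,e',1-e'$, where $e,e'$ are the generating projections of the corresponding summand. Send the functional of each point factor to the unit of its summand. This defines a cp map $\iota:T_P\to\mathcal N$.

Every cp map $\varphi$ from $T_P$ to a von Neumann algebra $M$ factors as $\Phi\iota$ with $\Phi:\mathcal N\to M$ cp. It suffices to check this on a quadrilateral factor. Put $h=\varphi(\ell_1+\ell_2)^{1/2}$, and write $\varphi(\ell_1)=hxh$ and $\varphi(\ell_3)=hx'h$ with positive contractions $x,x'\in M$. These contractions are the $(1,1)$ entries of two projections in $M_2(M)$. Compress the resulting representation to that entry and conjugate by $h$.

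It follows that $\iota$ is a complete order embedding. Conjugating by $\iota(\tau)^{-1/2}$ makes it unital. This gives (4) and (6). It also gives (2) and (3), by (F5).

For (5), let $\varphi$ commute with a representation $\sigma$ of $D$, and take $M=\sigma(D)'$. The product of $\Phi$ and $\sigma$ is cp on $\mathcal N\otimes_{\max}D=\mathcal N\otimes_{\min}D$. Now apply (F4).

### All other polytopes

Let $P$ be non-tame. By Theorem 4.1 it has a minor $P'$ of type (W1), (W2) or (W3). Let $X$ and $N$ be given by Theorem 5.2 for $P'$. For a representation $\pi$ of $\mathcal A$, write $\pi_N=\mathrm{id}_{M_N}\otimes\pi$.

*Proof of (i).* Let $\pi$ be irreducible and finite-dimensional. Since $X$ generates $M_N(\mathcal A)$, the rigid point $\pi_N(X)$ is irreducible and determines $\pi$ up to equivalence. Lift it to $C$ by Lemma 5.1, and normalize. Congruences and direct sum decompositions descend along $r$. So the lifted point is a free extreme point, and it still determines $\pi$.

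This proves (i). It also shows that (2) and (3) fail, because $\mathrm{PSL}_2(\mathbb Z/k)$ has an irreducible representation of dimension $k$ for each prime $k$.

For the remaining assertions we need two lemmas.

**Lemma 6.1.** *There are cp maps $T_{P'}\to T_P\to T_{P'}$ whose composition is the identity.*

*Proof.* Let $F=C\cap\ker\ell$ be a facet. Choose $e$ with $\ell(e)=1$, and $x_0$ in the relative interior of $F$. For large $t$, the projection
$$x\mapsto x+\ell(x)(tx_0-e)$$
sends every extreme ray of $C$ into $F$. So $F$ is a retract of $C$ by positive maps. Since $(C/v)^*$ is a facet of $C^*$, transposition shows that $C/v$ is also a retract of $C$. Iterate, transpose, and use (F1). ∎

Consequently, the equality of the minimal and maximal tensor products with a given $D$ passes from $T_P$ to $T:=T_{P'}$. So does exactness, by (F2).

Let $\varphi:T\to M_N(\mathcal A)$ be the ucp map given by $X$. The next lemma is a multiplicative domain argument of a familiar kind; compare [K1, S].

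**Lemma 6.2.** *Let $\pi$ and $\sigma$ be commuting unital representations of $\mathcal A$ and $D$. Suppose that*
$$\Psi(t\otimes d)=\pi_N(\varphi(t))\,(I_N\otimes\sigma(d))$$
*is cp on $T\otimes_{\min}D$. Then $a\otimes d\mapsto\pi(a)\sigma(d)$ is continuous on $\mathcal A\otimes_{\min}D$.*

*Proof.* Take the direct sum of $\varphi$ with any unital embedding of $T$, and let $\mathcal C$ be the $C^*$-algebra generated by this copy of $T$. Then $\varphi$ extends to a surjective $*$-homomorphism $\rho:\mathcal C\to M_N(\mathcal A)$.

There is a ucp map $s:\mathcal A\to\mathcal C$ with $\rho s(a)=I_N\otimes a$. To see this, choose ucp lifts on the free factors $\mathbb C^2$ and $\mathbb C^3$, and take a common ucp extension by Boca's theorem [B]. The generating projections lie in the multiplicative domain of $\rho s$, which gives the formula.

Extend $\Psi$ to a ucp map $\Theta$ on $\mathcal C\otimes_{\min}D$, by Arveson's extension theorem. Since $\pi_N(X)$ is rigid, (F5) gives $\Theta(c\otimes1)=\pi_N\rho(c)$. Multiplicative domains then give
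$$\Theta(c\otimes d)=\pi_N\rho(c)\,(I_N\otimes\sigma(d)).$$
So the ucp map $\Theta\circ(s\otimes\mathrm{id})$ on $\mathcal A\otimes_{\min}D$ sends $a\otimes d$ to $I_N\otimes\pi(a)\sigma(d)$. ∎

*Proof of (ii).* Suppose $T_P\otimes_{\min}D=T_P\otimes_{\max}D$. Then the same holds for $T$, so Lemma 6.2 applies to every commuting pair. Hence $\mathcal A\otimes_{\min}D=\mathcal A\otimes_{\max}D$, and $D$ has WEP by (F6). Conversely, the dual of $T_P$ is the exact system $A(P^\circ)$, so (F3) applies. Since some unital $C^*$-algebras lack WEP, (5) fails.

*Failure of (6) and (4).* Suppose $T_P$ is exact, so that $T$ is exact. By (F6), choose $B$ and $J$ such that the natural map
$$\mathcal E=(\mathcal A\otimes_{\min}B)/(\mathcal A\otimes_{\min}J)\longrightarrow\mathcal A\otimes_{\min}(B/J)$$
is not injective. A faithful unital representation of $\mathcal E$ gives commuting representations $\pi$ of $\mathcal A$ and $\sigma$ of $D=B/J$.

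The corresponding map $\Psi$ is continuous, since $T$ is finite-dimensional. Its composition with $T\otimes_{\min}B\to T\otimes_{\min}D$ is cp. By (F2), applied to each $M_n(B)$, the map $\Psi$ is cp. Lemma 6.2 now provides an inverse of the displayed map, a contradiction. So (6) fails, and therefore (4) fails too.

We have shown that (1)–(6) are equivalent. By (F1) and (F3), $A(P)$ has the lifting property exactly when $T_{P^\circ}$ is exact. This holds exactly when $P^\circ$ is tame, or equivalently when $P$ is tame. Theorem B is proved. ∎

### Proof of Corollary C

(a) The system $\operatorname{span}\{I,Z,Z^*\}$ is $A(P)$, where $P$ is the numerical range of $Z$. Apply Theorem B.

(b) A tame $g$-polytope has at most $4(g+1)/3$ vertices. Polytopes with more vertices are dense among convex bodies, which gives density.

For openness, suppose $\Omega_j\to\Omega$ and each $A(\Omega_j)$ has the lifting property. Translate so that $0$ is interior to $\Omega$. For large $j$ there are $r_j\to1$ with $r_j\Omega^\circ\subset\Omega_j^\circ$ and $r_j\Omega_j^\circ\subset\Omega^\circ$. By (F1), these scalings induce ucp maps
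$$T_{\Omega^\circ}\to T_{\Omega_j^\circ}\to T_{\Omega^\circ}$$
whose compositions tend to the identity. The middle systems are exact by (F3). The density condition in (F2) therefore holds for $T_{\Omega^\circ}$. Hence $A(\Omega)$ has the lifting property. ∎

## References

[A] W. Arveson, *The noncommutative Choquet boundary*, J. Amer. Math. Soc. 21 (2008).

[B] F. Boca, *Free products of completely positive maps and spectral sets*, J. Funct. Anal. 97 (1991).

[BO] N. Brown, N. Ozawa, *$C^*$-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

[DN] M. Dannemüller, T. Netzer, *On subhomogeneous operator systems*, arXiv:2606.25531.

[DR] A. Dor-On, T. Russell, *On $C^*$-nuclearity of graph operator systems*, with an appendix by A. Kavruk, arXiv:2610.01676.

[EG] E. Evert, J. Graham, *Graded face lifts and free extreme points of free spectrahedra*, arXiv:2608.24773.

[EH] E. Evert, J. W. Helton, *Arveson extreme points span free spectrahedra*, Math. Ann. 375 (2019).

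[EHKM] E. Evert, J. W. Helton, I. Klep, S. McCullough, *Extreme points of matrix convex sets, free spectrahedra, and dilation theory*, J. Geom. Anal. 28 (2018).

[FKPT1] D. Farenick, A. Kavruk, V. Paulsen, I. Todorov, *Operator systems from discrete groups*, Comm. Math. Phys. 329 (2014).

[FKPT2] D. Farenick, A. Kavruk, V. Paulsen, I. Todorov, *Characterisations of the weak expectation property*, New York J. Math. 24A (2018).

[FNT] T. Fritz, T. Netzer, A. Thom, *Spectrahedral containment and operator systems with finite-dimensional realization*, SIAM J. Appl. Algebra Geom. 1 (2017).

[H] S. Harris, *Ubiquity of counterexamples to the Smith–Ward problem*, arXiv:2607.11001.

[HKM] J. W. Helton, I. Klep, S. McCullough, *The tracial Hahn–Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra*, J. Eur. Math. Soc. 19 (2017).

[K1] A. Kavruk, *Nuclearity related properties in operator systems*, J. Operator Theory 71 (2014).

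[K2] A. Kavruk, *The weak expectation property and Riesz interpolation*, arXiv:1201.5414.

[KPTT1] A. Kavruk, V. Paulsen, I. Todorov, M. Tomforde, *Tensor products of operator systems*, J. Funct. Anal. 261 (2011).

[KPTT2] A. Kavruk, V. Paulsen, I. Todorov, M. Tomforde, *Quotients, exactness, and nuclearity in the operator system category*, Adv. Math. 235 (2013).

[N] T. Netzer, *Subhomogeneity and Arveson boundary of free polyhedra*, arXiv:2608.04158.

[PSS] B. Passer, O. Shalit, B. Solel, *Minimal and maximal matrix convex sets*, J. Funct. Anal. 274 (2018).

[PTT] V. Paulsen, I. Todorov, M. Tomforde, *Operator system structures on ordered spaces*, Proc. Lond. Math. Soc. 102 (2011).

[S] M. Scherer, *A three-dimensional operator system without the Smith–Ward property*, arXiv:2607.04274.
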